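\documentclass[prb,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bn}{{\bf n}}
\newcommand{\EE}{{\cal E}}

\begin{document}

\title{The ground state energy of quantum Hall Skyrmions at arbitrary Zeeman coupling.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimum of the sigma model energy of a quantum Hall ferromagnet, up to a universal constant factor, for every Skyrmion density, spin stiffness and Zeeman coupling $g$. No assumption is made about the form of the texture or the size of its unit cell. The main tool is a topological lower bound which includes the Coulomb and Zeeman energies. In the limit of small, weakly distorted Skyrmions, it fixes the energy in excess of the Belavin-Polyakov value to within four per cent: no texture improves on a hexagonal crystal of doubly charged Skyrmions by more than this. At strong coupling the excess energy grows as $g^{1/4}$ rather than $g^{1/3}$, and the lowest Skyrmion of unit charge is not a hedgehog. We also obtain the order of the spin polarisation at all parameters, and the range in which the restriction to analytic textures gives the correct order of the energy.
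\end{abstract}

\maketitle

\section{Introduction.}

At small Zeeman coupling the charge carriers of a quantum Hall ferromagnet are Skyrmions. This was shown by Sondhi {\it et al}.~\cite{sondhi} and confirmed by measurements of the spin polarisation~\cite{barrett}. A small change of the filling fraction therefore forces a finite density of Skyrmions into the ground state.

Our subject is the lowest energy that such a system can have. Green, Kogan and Tsvelik~\cite{gkt} restricted the sigma model to the analytic solutions of Belavin and Polyakov~\cite{bp} and took the charge to be sharply peaked. They found a hexagonal crystal of Skyrmions of unit charge and equal size. Hartree-Fock theory favoured a square lattice~\cite{brey}, and transitions between such lattices have been studied with trial functions and pair potentials~\cite{rao,timm}.

A different structure was proposed by Nazarov and Khaetskii~\cite{nazarov} and by Lillieh\"o\"ok {\it et al}.~\cite{lilliehook}. The Zeeman energy of a unit Skyrmion contains a logarithm which is absent at charge two, so that Skyrmions pair at weak coupling. The simulations of Walet and Weidig~\cite{walet} point to a triangular lattice of pairs. At zero Zeeman coupling, periodic textures have been compared in Refs.~\cite{sankararaman,kovrizhin}.

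Each of these calculations examines a family of trial states, or a few Skyrmions in a box, and so bounds the ground state energy from above. None excludes a much better texture with larger clusters or a larger unit cell. The only lower bound known to us which covers all textures is that of Ref.~\cite{bp}, and it does not see the Coulomb and Zeeman terms. Bounds which include a potential are available for local Skyrme models~\cite{harland}. The rigorous theory of Skyrmions in thin films~\cite{bms} concerns a different non-local term, and the recent proof that point charges prefer the triangular lattice~\cite{openai} does not apply to overlapping textures.

This paper supplies the lower bounds, together with textures which match them. Section II defines the problem and states the results. In Section III we derive a topological bound which contains the Coulomb and Zeeman energies. In Section IV we apply it to small Skyrmions, the regime of Ref.~\cite{gkt}, where it is accurate to four per cent. Sections V and VI treat high density and strong coupling. In Section VII we deduce the spin polarisation and the limits of the usual trial states. Section VIII is a summary.

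\section{The variational problem.}

\subsection{The Energy Functional.}

By a texture we mean a Lipschitz unit vector field $\bn({\bf x})$ with a periodic cell $T$ of any shape and size. Its topological density is $q=\bn\cdot(\partial_1\bn\times\partial_2\bn)/4\pi$. The charge $N=\int_Tq$ is taken to be positive, and $\bar q=N/|T|$. With a neutralising background, the energy of Refs.~\cite{sondhi,gkt} is
\begin{equation}
E=\int_Td^2x\left[\frac{\rho_s}{2}|\nabla\bn|^2+g(1-n^z)\right]+\gamma E_C[q],\qquad
E_C[f]=\pi|T|\sum_{{\bf k}\ne0}\frac{|f_{\bf k}|^2}{|{\bf k}|},
\label{energy}
\end{equation}
where $f_{\bf k}=|T|^{-1}\int_Tfe^{-i{\bf k}\cdot{\bf x}}$. In the notation of Ref.~\cite{gkt}, $g=g_L\bar\rho B$ and $\gamma=(e\nu)^2/\epsilon$. We choose the unit of length so that $\gamma=1$. It is restored by $g\to\gamma^2g$ and $\bar q\to\gamma^2\bar q$.

The quantity of interest is the excess energy per Skyrmion,
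\begin{equation}
\EE=E/N-4\pi\rho_s .
\end{equation}
Its infimum over all cells and all textures of density $\bar q$ is called $\EE_0$. The letters $c$ and $C$ denote positive numerical constants which may change from line to line. They never depend on $\rho_s$, $g$, $\bar q$, $N$ or $T$. We write $x\asymp y$ for $cy\le x\le Cy$.

\subsection{Analytic Textures.}

Let $\theta,\phi$ be the polar angles of $\bn$, and put $s=(1-n^z)/2=\sin^2(\theta/2)$. Then
\begin{equation}
q=\frac{\partial_1s\,\partial_2\phi-\partial_2s\,\partial_1\phi}{2\pi},\qquad
\int_Td^2x\,q\,f(s)=N\int_0^1ds\,f(s)
\label{degree}
\end{equation}
for any continuous $f$, because the texture covers the sphere $N$ times. The gradient energy may be written as
\begin{equation}
\tfrac12|\nabla\bn|^2=4\pi q+X,\qquad X=\tfrac12|\partial_1\bn+\bn\times\partial_2\bn|^2 .
\label{X}
\end{equation}
The Belavin-Polyakov (BP) textures are those with $X=0$. For them $u=\tan(\theta/2)e^{i\phi}$ is a meromorphic function of $z=x_1+ix_2$, and
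\begin{equation}
q=\frac{|u'|^2}{\pi(1+|u|^2)^2},\qquad |\nabla\theta|^2=4\pi q .
\label{BP}
\end{equation}

\subsection{Results.}

Our first result is that, for all positive $\rho_s$, $g$ and $\bar q$,
\begin{equation}
\EE_0\asymp\Delta_C+\Delta_Z,\qquad
\Delta_C=\min\{\rho_s,\ \bar q^{1/2}\},\qquad
\Delta_Z=\min\{g^{1/3},\ (\rho_sg)^{1/4},\ g/\bar q\}.
\label{law}
\end{equation}
There are no logarithmic factors. The law divides the parameters into five regions.
\begin{center}
\begin{tabular}{llll}
\hline
Region\quad & Range & Order of $\EE_0$\quad & A texture of this order\\
\hline
1 & $g\lesssim\rho_s^3$, \ $\bar q\lesssim g^{2/3}$ & $g^{1/3}$ & crystal of pairs\\
2 & $g^{2/3}\lesssim\bar q\lesssim\rho_s^2$ & $\bar q^{1/2}$ & elliptic function\\
3 & $\bar q\gtrsim\rho_s^2$, \ $g\lesssim\rho_s\bar q$ & $\rho_s$ & uniform charge\\
4 & $\rho_s\bar q\lesssim g\lesssim\rho_s^{1/3}\bar q^{4/3}$ & $g/\bar q$ & uniform charge\\
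5 & $g\gtrsim\rho_s^3$, \ $g\gtrsim\rho_s^{1/3}\bar q^{4/3}$\quad & $(\rho_sg)^{1/4}$ & walls with a spin wave halo\\
\hline
\end{tabular}
\end{center}

The second result gives the constant in region 1. Every texture, at all values of the parameters, satisfies
\begin{equation}
\EE\ \ge\ 3.211\,g^{1/3}-3.481\,\bar q^{1/2}-1.005\,(g/\rho_s)^{1/2}.
\label{lower}
\end{equation}
For $\bar q\le cg^{2/3}$, a hexagonal crystal of doubly charged Skyrmions has
\begin{equation}
\EE\ \le\ 3.335\,g^{1/3}-2.772\,\bar q^{1/2}+C\bar q\,g^{-1/3}.
\label{upper}
\end{equation}
The small parameter of Ref.~\cite{gkt} is $\alpha=(\bar q/2\pi)^{3/2}/g$. As $\alpha$ and $g/\rho_s^3$ tend to zero, the ratio of the two bounds tends to a number greater than $0.96$.

\section{A topological bound with Coulomb and Zeeman interactions.}

\subsection{Estimates of the Coulomb Energy.}

Let $t\ge0$ be the height above the plane and $\nabla_3=(\nabla,\partial_t)$. Take any trial potential $V({\bf x},t)$ which is periodic in ${\bf x}$ and decays with $t$. Each Fourier mode obeys $\int_0^\infty dt\,(k^2|V_{\bf k}|^2+|\partial_tV_{\bf k}|^2)\ge k|V_{\bf k}(0)|^2$. Completing the square mode by mode gives Dirichlet's principle,
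\begin{equation}
E_C[q]\ge\int_Td^2x\,(q-\bar q)V({\bf x},0)-\frac1{4\pi}\int_Td^2x\int_0^\infty dt\,|\nabla_3V|^2 .
\label{dirichlet}
\end{equation}
The true potential $U$ is harmonic, has $-\partial_tU=2\pi(q-\bar q)$ at $t=0$, and gives $4\pi E_C=\int_T\int_0^\infty|\nabla_3U|^2$.

For upper bounds we use the fact that $E_C^{1/2}$ is a seminorm, together with two inequalities:
\begin{align}
E_C[f]&\le\pi\|f\|_2\|{\bf P}\|_2&&\text{if } f={\rm const}+\nabla\cdot{\bf P}\text{ with ${\bf P}$ periodic},\label{dipole}\\
E_C[f]&\le C\|f\|_1\|f\|_2&&\text{if the lattice is square or hexagonal}.\label{blob}
\end{align}
The norms are taken over one cell. The first inequality follows from $|f_{\bf k}|\le k|{\bf P}_{\bf k}|$. For the second, split the sum at $k=K$ and use $|f_{\bf k}|\le\|f\|_1/|T|$ for $k\le K$. This gives $E_C\le CK\|f\|_1^2+\pi\|f\|_2^2/K$, and we optimise over $K$. Both hold also in the infinite plane.

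\subsection{A Potential Which Follows the Spin.}

The difficulty in using Eq.~(\ref{dirichlet}) is that we do not know where the charge of an arbitrary texture lies. We avoid it by letting the trial potential depend on position only through the spin,
\begin{equation}
V({\bf x},t)=\Phi(s({\bf x}),t).
\end{equation}
Here $\Phi$ is smooth on $[0,1]\times[0,\infty)$, and it and its first derivatives are square integrable in $t$, uniformly in $s$. Define
\begin{equation}
F(s)=\Phi(s,0),\qquad
\Psi(s)=\frac1{4\pi}\int_0^\infty dt\,(\partial_t\Phi)^2,\qquad
a(s)=\frac{s(1-s)}{2\pi}\int_0^\infty dt\,(\partial_s\Phi)^2 .
\end{equation}
Since $|\nabla s|^2=s(1-s)|\nabla\theta|^2$, Eqs.~(\ref{energy}) and (\ref{dirichlet}) give
\begin{equation}
E\ge\int_Td^2x\left[\frac{\rho_s-a}{2}|\nabla\theta|^2+\frac{\rho_s}{2}\sin^2\theta\,|\nabla\phi|^2+qF\right]
+\int_Td^2x\,\big[2gs-\bar qF-\Psi\big].
\label{split}
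\end{equation}
(The angles are singular at the poles, but $\nabla\bn=0$ almost everywhere on the set where $\bn$ is at a pole.)

Suppose that, for all $0\le s\le1$,
\begin{equation}
{\rm(i)}\quad \bar qF+\Psi\le2gs,\qquad\qquad{\rm(ii)}\quad a\le\rho_s .
\end{equation}
By (i), the second integral in Eq.~(\ref{split}) is not negative. In the first we complete the square in the manner of Bogomolny~\cite{bogomolny}. Since $4\pi|q|\le\sin\theta\,|\nabla\theta||\nabla\phi|$, condition (ii) shows that the two gradient terms add up to at least $4\pi q\sqrt{\rho_s(\rho_s-a)}$. What remains is $q$ times a function of $s$, which is evaluated by Eq.~(\ref{degree}). Using $1-\sqrt{1-x}\le(x+x^2)/2$ for $0\le x\le1$, we obtain
\begin{equation}
\EE\ge\int_0^1ds\left[F-2\pi a-\frac{2\pi a^2}{\rho_s}\right].
\label{master}
\end{equation}
This holds for every texture and is independent of $N$ and $T$. For a BP texture we may use $|\nabla\theta|^2=4\pi q$ directly in Eq.~(\ref{split}). Condition (ii) is then not needed, and the last term of Eq.~(\ref{master}) is absent.

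Bounding a non-local energy through a trial potential built from the order parameter is familiar from the theory of magnetic domains~\cite{cko}. The feature of the present problem is that the result is topological.

\subsection{The Zeeman Scale.}

Take $\Phi=bs\,e^{-t/\Lambda}$ with $\Lambda=b^2/8\pi g$. Then
\begin{equation}
F=bs,\qquad\Psi=gs^2,\qquad a=\frac{b^4s(1-s)}{32\pi^2g}.
\end{equation}
Choose $b=\Delta_Z$. Condition (i) holds because $b\le g/\bar q$, and (ii) because $b^4\le\rho_sg$. The last two terms of Eq.~(\ref{master}) are together at most $4\pi a$. Since $b^3\le g$,
\begin{equation}
\EE\ge\frac b2-\frac{b^4}{48\pi g}\ge\frac{\Delta_Z}{3}.
\label{zeemanbound}
\end{equation}
For BP textures the same calculation gives $\EE\ge\frac13\min\{g^{1/3},g/\bar q\}$.

\section{The limit of small Skyrmions.}

\subsection{The Lower Bound.}

A much better constant is obtained from a potential which reaches further from the plane as the spin approaches the north pole. Put
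\begin{equation}
\Phi_0(\eta,t)=\frac{2b\eta}{\pi}\,{\rm arccot}\frac{\eta t}{\Lambda},\qquad
b=\pi(6g)^{1/3},\qquad\Lambda=\frac{b^2}{8\pi^2g}.
\end{equation}
The profile is suggested by the case of equality in Carlson's inequality~\cite{carlson}. For a cut-off $\delta>0$, to be fixed below, we take
\begin{equation}
\Phi(s,t)=\Phi_0(\eta,t)-\Phi_0(\delta,t),\qquad\eta=(s+\delta^3)^{1/3}.
\end{equation}
Two integrals are needed:
\begin{equation}
\int_0^\infty dt\,\partial_t\Phi_0(\eta,t)\,\partial_t\Phi_0(\eta',t)=\frac{2b^2}{\pi\Lambda}\frac{\eta^2\eta'^2}{\eta+\eta'},\qquad
\int_0^\infty dt\,(\partial_\eta\Phi_0)^2=\frac{b^2\Lambda}{\pi\eta}.
\end{equation}
The first is the integral of a product of two Lorentzians. The second follows from $\int_0^\infty(\chi+\tau\chi')^2d\tau=\int_0^\infty\tau^2\chi'^2d\tau=\pi/4$, with $\chi={\rm arccot}\,\tau$. They give
\begin{equation}
F=b(\eta-\delta),\qquad
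\Psi=2g\left[\eta^3+\delta^3-\frac{4\eta^2\delta^2}{\eta+\delta}\right],\qquad
a=\frac{b}{24\pi}\frac{s(1-s)}{\eta^5}.
\end{equation}

We now check the two conditions. Since $s=\eta^3-\delta^3$ and $\eta\ge\delta$,
\begin{equation}
2gs-\Psi=4g\delta^2(\eta-\delta)\frac{2\eta+\delta}{\eta+\delta}\ge6g\delta^2(\eta-\delta).
\end{equation}
Thus (i) holds if $\delta\ge\delta_1$, where $\delta_1^2=\bar qb/6g$. The maximum of $s/\eta^5$ is at $s=3\delta^3/2$ and is less than $1/3\delta^2$. Thus (ii) holds if $\delta\ge\delta_2$, where $\delta_2^2=b/72\pi\rho_s$. We take $\delta=\max\{\delta_1,\delta_2\}$.

The integrals in Eq.~(\ref{master}) are elementary. From
\begin{equation}
\int_0^1ds\,\frac{s(1-s)}{\eta^5}=\frac94\left[(1+\delta^3)^{1/3}(1+3\delta^3)-\delta(2+3\delta^3)\right]
\end{equation}
we find
\begin{equation}
\int_0^1ds\,(F-2\pi a)=\frac b{16}\left[(1+\delta^3)^{1/3}(9+3\delta^3)-\delta(10+3\delta^3)\right]\ge\frac{b}{16}(9-10\delta).
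\end{equation}
The last step uses $(1+\delta^3)^{1/3}\ge\max\{1,\delta\}$. The remaining term is
\begin{equation}
\frac{2\pi}{\rho_s}\int_0^1ds\,a^2\le\frac{b^2}{288\pi\rho_s}\int_0^\infty\frac{s^2ds}{(s+\delta^3)^{10/3}}
=\frac{27}{56}\frac{b\,\delta_2^2}{\delta}\le\frac{27}{56}\,b\,\delta_2 .
\end{equation}
Finally, $\delta\le\delta_1+\delta_2$, with $b\delta_1=\pi^{3/2}\bar q^{1/2}$ and $b\delta_2=\pi(g/12\rho_s)^{1/2}$. Therefore
\begin{equation}
\EE\ge\frac{9\pi}{16}(6g)^{1/3}-\frac58\pi^{3/2}\bar q^{1/2}-\frac{31\pi}{28}\left(\frac{g}{12\rho_s}\right)^{1/2},
\end{equation}
which implies Eq.~(\ref{lower}).

\subsection{The Hexagonal Crystal of Pairs.}

For the upper bound we use the state proposed in Ref.~\cite{nazarov}, and evaluate its energy with control of the errors. An isolated pair, $u=\lambda^2/z^2$, has
\begin{equation}
s_0=\frac{\lambda^4}{r^4+\lambda^4},\qquad q_0=\frac{4\lambda^4r^2}{\pi(r^4+\lambda^4)^2}.
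\end{equation}
Its Zeeman energy is $\pi^2g\lambda^2$ and its Coulomb energy is $C_2/\lambda$.

To find $C_2$, note that a radial density has $E_C=(\pi/2)\int p^2dx_1$, where $p=\int q\,dx_2$. At $\lambda=1$, $q_0$ is the sum of $\omega^2/\pi(r^2+\omega^2)^2$ over $\omega=e^{\pm i\pi/4}$. Hence $p$ is the sum of $\omega^2/2(x_1^2+\omega^2)^{3/2}$, and
\begin{equation}
C_2=\frac{3\sqrt2\,\pi^2}{64}+\frac\pi2\int_0^\infty\frac{dx}{(1+x^4)^{3/2}}
=\frac{3\sqrt2\,\pi^2}{64}+\frac{\sqrt\pi\,\Gamma(1/4)^2}{16}=2.11045\ldots
\end{equation}
The best size is $\lambda^3=C_2/2\pi^2g$. The energy per unit charge is then $\frac34(2\pi^2C_2^2g)^{1/3}=3.3349\ldots g^{1/3}$, consistent with the value in Ref.~\cite{lilliehook}.

Now take $u=\lambda^2\wp(z)$, where $\wp$ is the Weierstrass function of a hexagonal lattice with spacing $d$ and $|T|=2/\bar q$. The condition $\bar q\le cg^{2/3}$ makes $\lambda/d$ small. In the Wigner-Seitz cell, $\wp$ and $\wp'$ differ from $z^{-2}$ and $-2z^{-3}$ by factors $1+O(r^6/d^6)$. Equation (\ref{BP}) then gives, uniformly in the cell,
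\begin{equation}
s=s_0+O(\lambda^4/d^4),\qquad q=\sum_{\bf R}q_0({\bf x}-{\bf R})+O(\lambda^4/d^6).
\end{equation}
The Zeeman energy per cell is thus $\pi^2g\lambda^2+O(g\lambda^4/d^2)$. By Eq.~(\ref{blob}), the lattice sum has Coulomb energy $O(1/\lambda)$ and the remainder has $O(\lambda^8/d^9)$. Dropping the remainder changes $E_C$ by $O(\lambda^{7/2}/d^{9/2})$.

The Coulomb energy of the lattice sum is $\frac12\int_{\mathbb R^2}(q_0*q_0)G$, where $G$ is the periodic Coulomb potential of zero mean. For $r<d/2$,
\begin{equation}
G=1/r+G_0+O(r^2/d^3),\qquad G_0=-3.9210\ldots|T|^{-1/2},
\end{equation}
with the constant given by Bonsall and Maradudin~\cite{bonsall}. The function $q_0*q_0$ has integral $4$ and second moment $O(\lambda^2)$, and decays as $\lambda^4/r^6$. So $E_C=C_2/\lambda+2G_0+O(\lambda^2/d^3)$. All the errors are $O(\bar qg^{-1/3})$, and division by $N=2$ gives Eq.~(\ref{upper}).

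The crystal of unit Skyrmions in Ref.~\cite{gkt} has an energy of order $(g\ln\alpha^{-1})^{1/3}$. That pairing removes this logarithm is the observation of Refs.~\cite{nazarov,lilliehook}. Equation (\ref{lower}) shows that, in this limit, pairing has captured all but four per cent of the excess energy that could be saved from the pair value by any clustering or distortion.

\section{Dense textures.}

\subsection{The Cost of Uniform Charge.}

At $g=0$ the bound (\ref{master}) is empty, but the excess energy does not vanish. A texture cannot be analytic and have uniform charge, since it would then map the flat plane isometrically onto a sphere. For exactly analytic maps this obstruction is known~\cite{kovrizhin,tsukamoto}. We need it for nearly analytic maps, with a cost proportional to $N$.

Rescale lengths so that $\bar q=1$. The gradient energy is unchanged, and the Coulomb energy acquires a factor of the original $\bar q^{1/2}$. Dropping the Zeeman term, we have $N\EE\ge\Delta_C\left(\int_TX+E_C\right)$ in the new variables. We claim that, for every such texture and every unit disc $D$ in the plane,
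\begin{equation}
\int_Dd^2x\,X+\int_Dd^2x\int_0^1dt\,|\nabla_3U|^2\ge c .
\label{local}
\end{equation}
Averaging over the position of $D$ then gives $\int_TX+E_C\ge cN$, and hence
\begin{equation}
\EE\ge c\,\Delta_C .
\label{coulombbound}
\end{equation}
For BP textures, where $X=0$, it gives $\EE\ge c\bar q^{1/2}$.

Suppose that Eq.~(\ref{local}) is false. Then there is a sequence $\bn_j$ for which its left side tends to zero, and after translation we may take $D$ to be fixed. For smooth $\chi$ with compact support in $D$, Green's formula gives
\begin{equation}
2\pi\int_D(q_j-1)\chi=\int_D\int_0^1\nabla_3U_j\cdot\nabla_3\big[(1-t)\chi\big]\to0 .
\end{equation}
Thus $q_j\to1$ as distributions. By Eq.~(\ref{X}), $|\nabla\bn_j|^2\to8\pi$ as measures. A subsequence therefore converges, weakly in $H^1_{\rm loc}$ and almost everywhere, to a unit vector field $\bn$ with $|\nabla\bn|^2\le8\pi$. The equation $\partial_1\bn+\bn\times\partial_2\bn=0$ holds in the limit. So $\bn$ is a smooth BP texture, possibly constant, and its density satisfies $0\le q\le1$.

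Next we show that no charge is lost in the limit. We use Wente's inequality~\cite{wente}: on any disc, and for bounded ${\bf v}\in H^1$ vanishing on its boundary,
\begin{equation}
\left|\int{\bf v}\cdot(\partial_1\bn_j\times\partial_2\bn_j)\right|\le C\|\nabla{\bf v}\|_2\|\nabla\bn_j\|_2^2 .
\end{equation}
Take a disc of small radius $r$ about any point of $D$. Let $\chi\ge0$ be a fixed bump function scaled to this disc, and let ${\bf m}_j$ be the mean of $\bn_j$ over it. Then
\begin{equation}
4\pi\int\chi q_j={\bf m}_j\cdot\int\chi\,\partial_1\bn_j\times\partial_2\bn_j
+\int\chi(\bn_j-{\bf m}_j)\cdot(\partial_1\bn_j\times\partial_2\bn_j).
\end{equation}
By the inequalities of Wente and Poincar\'e, the last term is at most $C\|\nabla\bn_j\|_2^3$, which is $O(r^3)$ as $j\to\infty$. The first integral on the right converges to $4\pi\int\chi q\,\bn$, because
\begin{equation}
2\,\partial_1\bn_j\times\partial_2\bn_j=\partial_1(\bn_j\times\partial_2\bn_j)-\partial_2(\bn_j\times\partial_1\bn_j).
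\end{equation}
Since $|{\bf m}_j|\le1$, we obtain $\int\chi\le\int\chi q+O(r^3)$. Letting $r\to0$ shows that $q\ge1$, and so $q=1$ throughout $D$.

On the other hand, Eq.~(\ref{BP}) implies Liouville's equation, $\nabla^2\ln q=-8\pi q$, wherever $q\ne0$. This is a contradiction, and Eq.~(\ref{local}) is proved. Equations (\ref{zeemanbound}) and (\ref{coulombbound}) together give the lower bound in Eq.~(\ref{law}).

\subsection{Two Trial Textures.}

Take any fixed elliptic function for $u$ and dilate it to density $\bar q$. Replacing $u$ by $1/u$ if necessary, we may assume that the mean of $n^z$ is not negative. This BP texture has
\begin{equation}
\EE\le C\bar q^{1/2}+g/\bar q .
\label{elliptic}
\end{equation}

Alternatively, we may give up analyticity and make the charge exactly uniform. On the square $|x_1|,|x_2|\le1$ we use the concentric equal area map~\cite{shirley}. In the sector $|x_2|\le x_1$ it is
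\begin{equation}
s=x_1^2/2,\qquad\phi=\pi x_2/4x_1 ,
\end{equation}
and the other sectors follow by rotating the plane and the spin through right angles. This map is Lipschitz, has $q=1/8$, and sends the boundary of the square to the equator. Extend it by reflection in the sides, reversing $n^z$ at each reflection. The result is a texture of period $4$ with constant $q$ and with $n^z$ of zero mean. After dilation,
\begin{equation}
\EE\le C\rho_s+g/\bar q .
\label{uniform}
\end{equation}

Equations (\ref{elliptic}) and (\ref{uniform}) prove the upper bound in Eq.~(\ref{law}) when $\Delta_Z=g/\bar q$. If $\Delta_Z=g^{1/3}$, then $\bar q\le g^{2/3}$. In that case the bound follows from Eq.~(\ref{upper}) for $\bar q\le cg^{2/3}$, and from Eq.~(\ref{elliptic}) otherwise.

\section{Strong Zeeman coupling.}

\subsection{A Wall with a Spin Wave Halo.}

It remains to treat the case $\Delta_Z=(\rho_sg)^{1/4}$. Define
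\begin{equation}
L=(\rho_sg)^{-1/4},\qquad W=\tfrac13(\rho_s/g)^{1/2},
\end{equation}
so that $\rho_sL/W=3/L$ and $gLW=1/3L$. The case in question is $L\ge3W$ and $\bar q\le1/3WL$. We must find a texture with $\EE\le C/L$.

A domain wall of width $W$ and length $L$ can carry unit charge at a gradient and Zeeman cost of order $1/L$. It is a line charge, however, and its Coulomb energy contains a factor $\ln(L/W)$. To remove this we use the electric dipole moment carried by a spin wave~\cite{kallin}. A wave of small amplitude beside the wall moves the charge into a much wider region.

Let $M$ be the least integer with $M\ge L/W$, and let $3W\le R\le16L$. On $0\le y\le R$ we define a profile and a winding number $m$ by
\begin{equation}
\begin{array}{lll}
0\le y\le W:&\quad\theta=\pi y/W,&\quad m=0,\\
W\le y\le2W:&\quad\theta=\pi(2-y/W),&\quad m=1,\\
2W\le y\le R:&\quad s=h(y)/M,&\quad m=M,
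\end{array}
\end{equation}
where $\sqrt h=\min\{1,\,y/W-2\}\,(1-y/R)$. The spin points north at both ends, and $m$ changes only where the spin is at a pole.

The gradient and Zeeman energies will be bounded by a constant times
\begin{equation}
I=L\int_0^Rdy\left[\rho_s\theta'^2+\rho_s\frac{m^2\sin^2\theta}{L^2}+gs\right].
\end{equation}
The wall, $y\le2W$, contributes at most $C(\rho_sL/W+gLW)$. In the halo $s\le1/M\le1/3$, so that $\theta'^2\le6[(\sqrt h)']^2/M$ and $\sin^2\theta\le4/M$. The three terms there are bounded by constants times $\rho_sL/MW$, $\rho_sMR/L$ and $gLR/M$. Therefore
\begin{equation}
I\le C/L .
\label{I}
\end{equation}

The charge lying below $y$ is $Q(y)=-\int_0^ym\,s'\,dy$. On the three intervals it equals $0$, $1-s$ and $1-h$, so the total charge is one. Write
\begin{equation}
Q=Q_1+Q_2,\qquad Q_1=1-(1-y/R)^2 .
\end{equation}
Then $|Q_1'|\le2/R$. The function $Q_2$ is continuous, vanishes at $y=0$ and for $y\ge3W$, and obeys $|Q_2|\le1$ and $|Q_2'|\le C/W$.

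\subsection{Stripes and Rings.}

For $\bar q\ge1/16L^2$ we use stripes. Take a rectangular cell of sides $L$ and $R=1/\bar qL$, which lies in the allowed range of $R$. Set $y=x_2$ and $\phi=2\pi mx_1/L$. By Eq.~(\ref{degree}), $q=Q'/L$, and so
\begin{equation}
q-\bar q=\partial_2\frac{Q_1-y/R}{L}+\partial_2\frac{Q_2}{L}.
\end{equation}
Both terms are derivatives of periodic functions bounded by $1/L$. The first term is at most $C/LR$, on an area $LR$. The second is at most $C/LW$, on an area $3LW$. By Eq.~(\ref{dipole}), each has Coulomb energy at most $C/L$.

For $\bar q<1/16L^2$ we bend the wall into a ring. In polar coordinates $(r,\vartheta)$ take $R=L$, $y=r-L$ and $\phi=-m\vartheta$, and let the spin point north outside $L\le r\le2L$. The ring fits into a square cell of area $1/\bar q$. Its density is
\begin{equation}
q=\frac{Q_1'}{2\pi r}+\nabla\cdot\left(\frac{Q_2\,\hat{\bf r}}{2\pi r}\right).
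\end{equation}
The first term is at most $C/L^2$, on an area of order $L^2$, so Eq.~(\ref{blob}) bounds its energy by $C/L$. Equation (\ref{dipole}) does the same for the second.

In both cases the gradient and Zeeman energies are at most $CI$. Hence $\EE\le C/L=C(\rho_sg)^{1/4}$, and the proof of Eq.~(\ref{law}) is complete.

\section{Properties of the ground state.}

\subsection{Spin Polarisation.}

Let $Z=N^{-1}\int_T(1-n^z)$, so that $\bar\rho Z/2$ is the number of reversed spins per Skyrmion. We show that every texture with $\EE\le2\EE_0$ has
\begin{equation}
Z\asymp\Delta_Z/g=\min\{g^{-2/3},\ \rho_s^{1/4}g^{-3/4},\ 1/\bar q\}.
\label{spin}
\end{equation}

At any coupling, either $\Delta_Z=g/\bar q$ or $\Delta_Z\ge\Delta_C$. Indeed, $\Delta_Z=g^{1/3}$ requires $g^{1/3}\ge\bar q^{1/2}$, and $\Delta_Z=(\rho_sg)^{1/4}$ requires $g\ge\rho_s^3$. The upper bound on $Z$ follows from $Z\le2/\bar q$ in the first alternative, and from $gZ\le\EE\le C\Delta_Z$ in the second.

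For the lower bound, put $g_*=\max\{g,\,\bar q\Delta_C\}$. The same alternative shows that $\Delta_Z(g_*)\ge\Delta_C$, so that $\EE\le C\Delta_Z(g_*)$. It also shows that $\Delta_Z(g_*)/g_*=\Delta_Z(g)/g$, since both ratios equal $1/\bar q$ if $g_*>g$. Now apply Eq.~(\ref{zeemanbound}) to the same texture at the coupling $\tau g_*$, with $\tau\ge1$:
\begin{equation}
\EE+\tau g_*Z\ge\tfrac13\Delta_Z(\tau g_*)\ge\tfrac13\tau^{1/4}\Delta_Z(g_*).
\end{equation}
Taking $\tau$ to be a large enough numerical constant gives Eq.~(\ref{spin}).

\subsection{The Range of the Analytic Approximation.}

Let $\EE_{BP}$ be the infimum over BP textures alone. Their lower bounds were given after Eqs.~(\ref{zeemanbound}) and (\ref{coulombbound}), and the textures in Eqs.~(\ref{upper}) and (\ref{elliptic}) are analytic. Since $g/\bar q<g^{1/3}$ implies $g^{1/3}<\bar q^{1/2}$, these combine to
\begin{equation}
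\EE_{BP}\asymp g^{1/3}+\bar q^{1/2}
\end{equation}
for all $\rho_s$. If $\EE_{BP}\le\rho_s$, comparison with Eq.~(\ref{law}) shows that $\EE_0\asymp\EE_{BP}$. Otherwise, $\EE_0\le C[\rho_s+(\rho_sg)^{1/4}]$ gives
\begin{equation}
\EE_0/\EE_{BP}\le C(\rho_s/\EE_{BP})^{1/4}.
\end{equation}
The analytic approximation therefore has the correct order of energy in regions 1 and 2, and fails by an unbounded factor as one moves away from them.

\subsection{The Single Skyrmion.}

An isolated Skyrmion is usually taken to be a hedgehog, with $s=s(r)$, $s(0)=1$ and $\phi=-\vartheta+{\rm const}$. Its density is $q=-s'/2\pi r$. Define $\lambda$ by $\pi\lambda^2=Z=4\pi\int s\,r\,dr$, and use the planar form of Eq.~(\ref{dirichlet}) with $V=\beta e^{-t/\lambda}\max\{1-r^2/\lambda^2,0\}$. An integration by parts gives
\begin{equation}
\int d^2x\,qV=\beta\left(1-\frac2{\lambda^2}\int_0^\lambda s\,r\,dr\right)\ge\frac\beta2 ,
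\end{equation}
while the field energy is $C\beta^2\lambda$. Optimising over $\beta$, we find $\EE\ge gZ+cZ^{-1/2}\ge cg^{1/3}$ for every hedgehog.

A single ring of Section VI has unit charge and $\EE\le C(\rho_sg)^{1/4}$. Once $g/\rho_s^3$ exceeds a numerical constant, it lies below every hedgehog.

\section{Summary.}

A trial potential which depends on position only through $n^z$ turns the Coulomb and Zeeman energies into a topological bound. Together with the impossibility of a uniform analytic texture, and four families of trial states, this determines the order of the ground state energy and of the number of reversed spins at all values of the parameters. For small, weakly distorted Skyrmions the limiting excess energy lies between $3.211\,(\gamma^2g)^{1/3}$ and $3.335\,(\gamma^2g)^{1/3}$, whatever the charge of the clusters and the size of the unit cell. The upper value belongs to the hexagonal crystal of pairs. At strong coupling the exponent changes to $1/4$, and both the analytic and the hedgehog forms fail.

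These bounds do not identify the symmetry of the exact minimiser, and they do not address the phonon spectrum or melting. The constants in Eq.~(\ref{law}) have not been evaluated. The four per cent accuracy is reached as $\alpha$ and $\gamma^2g/\rho_s^3$ tend to zero, and is not claimed at the densities of the experiment of Ref.~\cite{barrett}. Finally, the results concern the functional (\ref{energy}), which describes electrons only on scales above the magnetic length $l$. Regions 3 to 5 can meet this condition only if $\rho_s$ is small compared with $\gamma/l$.

\begin{thebibliography}{99}
\bibitem{sondhi} S. L. Sondhi, A. Karlhede, S. A. Kivelson and E. H. Rezayi, Phys. Rev. B {\bf 47}, 16419 (1993).
\bibitem{barrett} S. E. Barrett, G. Dabbagh, L. N. Pfeiffer, K. W. West and R. Tycko, Phys. Rev. Lett. {\bf 74}, 5112 (1995).
\bibitem{gkt} A. G. Green, I. I. Kogan and A. M. Tsvelik, Phys. Rev. B {\bf 54}, 16838 (1996).
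\bibitem{bp} A. A. Belavin and A. M. Polyakov, JETP Lett. {\bf 22}, 245 (1975).
\bibitem{brey} L. Brey, H. A. Fertig, R. C\^ot\'e and A. H. MacDonald, Phys. Rev. Lett. {\bf 75}, 2562 (1995).
\bibitem{rao} M. Rao, S. Sengupta and R. Shankar, Phys. Rev. Lett. {\bf 79}, 3998 (1997).
\bibitem{timm} C. Timm, S. M. Girvin and H. A. Fertig, Phys. Rev. B {\bf 58}, 10634 (1998).
\bibitem{nazarov} Yu. V. Nazarov and A. V. Khaetskii, Phys. Rev. Lett. {\bf 80}, 576 (1998).
\bibitem{lilliehook} D. Lillieh\"o\"ok, K. Lejnell, A. Karlhede and S. L. Sondhi, Phys. Rev. B {\bf 56}, 6805 (1997). Their Zeeman parameter is $\tilde g=4\pi g$, in units $\gamma=l=1$.
\bibitem{walet} N. R. Walet and T. Weidig, arXiv:cond-mat/0106157.
\bibitem{sankararaman} S. Sankararaman and R. Shankar, arXiv:cond-mat/0209160.
\bibitem{kovrizhin} D. L. Kovrizhin, B. Dou\c{c}ot and R. Moessner, Phys. Rev. Lett. {\bf 110}, 186802 (2013).
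\bibitem{harland} D. Harland, arXiv:1311.2403; C. Adam and A. Wereszczy\'nski, arXiv:1311.2939. A bound for a meson mediated interaction on compact domains is given by S. B. Gudnason and J. M. Speight, arXiv:2004.12862.
\bibitem{bms} A. Bernand-Mantel, C. B. Muratov and T. M. Simon, Arch. Ration. Mech. Anal. {\bf 239}, 219 (2021).
\bibitem{openai} OpenAI, {\it Universal optimality of the triangular lattice}, preprint (2026).
\bibitem{bogomolny} E. B. Bogomolny, Sov. J. Nucl. Phys. {\bf 24}, 449 (1976).
\bibitem{cko} R. Choksi, R. V. Kohn and F. Otto, Commun. Math. Phys. {\bf 201}, 61 (1999).
\bibitem{carlson} F. Carlson, Ark. Mat. Astr. Fys. {\bf 25B}, No. 1 (1934).
\bibitem{bonsall} L. Bonsall and A. A. Maradudin, Phys. Rev. B {\bf 15}, 1959 (1977).
\bibitem{tsukamoto} M. Tsukamoto, Nagoya Math. J. {\bf 194}, 33 (2009).
\bibitem{wente} H. C. Wente, J. Math. Anal. Appl. {\bf 26}, 318 (1969); H. Brezis and J.-M. Coron, Commun. Pure Appl. Math. {\bf 37}, 149 (1984).
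\bibitem{shirley} P. Shirley and K. Chiu, J. Graphics Tools {\bf 2}(3), 45 (1997).
\bibitem{kallin} C. Kallin and B. I. Halperin, Phys. Rev. B {\bf 30}, 5655 (1984).
\end{thebibliography}

\end{document}
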